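\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\He}{\mathsf{He}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\SP}{\#\mathsf{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Kronecker and plethysm coefficients: Determinants and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

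\begin{abstract}
Plethysms and Kronecker products of Schur functions have known quasisymmetric expansions, but no positive rule is known for their Schur expansions. We attach to each Schur coefficient an explicit polynomial, built from determinants indexed by the cells of Young diagrams. Up to hook products, the coefficient is both the rank and the squared norm of this polynomial. We apply this to the Kronecker coefficients $g(\lambda,\mu,\nu)$ when $\nu$ has a bounded number of rows, to the plethysms $s_\mu[s_\lambda]$ when $\mu$ has bounded size, and to $s_\mu[s_2]$ when $\mu$ has a bounded number of rows. The other partitions are arbitrary. In each case positivity, which is $\NP$-hard in general, is decidable in randomized polynomial time. Moreover, an explicit multiple of the coefficient is a sum of nonnegative integers, each computable in polynomial time.
\end{abstract}

\keywords{Plethysm, Kronecker coefficients, Schur expansions, Specht modules, semi-invariants}
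\maketitle
\tableofcontents

\section{Introduction}
\label{section.introduction}

A crystal structure on the objects enumerated by a symmetric function turns its Schur expansion into a count of highest weight elements. The crystal skeletons of Maas-Gari\'epy~\cite{MG}, axiomatized by Brauner, Corteel, Daugherty and Schilling~\cite{BCDS}, are meant to make this method available when only the expansion into Gessel's fundamental quasisymmetric functions is known. The targets named in~\cite{BCDS} are LLT polynomials, modified Macdonald polynomials, higher Lie characters and plethysm. Positive formulas have since been given for modified Macdonald and vertical-strip LLT polynomials~\cite{qtKostka,LLT}, and for higher Lie characters indexed by two-row partitions~\cite{HJKY}.

This paper concerns plethysm and the closely related Kronecker product. Their Schur coefficients are the \defn{plethysm coefficients} and the \defn{Kronecker coefficients}
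\[
	a(\lambda,\mu,\nu)=\langle s_\mu[s_\lambda],s_\nu\rangle
	\qquad\text{and}\qquad
	g(\lambda,\mu,\nu)=\langle s_\lambda * s_\mu,s_\nu\rangle .
\]
Quasisymmetric expansions are known in both cases~\cite{LW,Gessel}, and positive rules for $a$ and $g$ are Problems~9 and~10 in Stanley's list~\cite{Stanley}. Such a rule would write the coefficient as a sum of nonnegative, easily computed terms. It would also give a short certificate whenever the coefficient is positive. Even the existence of these certificates is open~\cite{CHPPW}.

The classical approach is to restrict one partition and leave the other two arbitrary. Carr\'e and Leclerc~\cite{CL} gave a rule for $a(\lambda,\mu,\nu)$ when $|\mu|=2$. Blasiak~\cite{Blasiak} gave a rule for $g(\lambda,\mu,\nu)$ when $\nu$ is a hook. The case where $\nu$ has two rows was settled very recently~\cite{forests}, building on~\cite{PPS}; see also~\cite{almost} for typical shapes. We treat the following families, for \emph{every} fixed $l$ and $k$:
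\begin{enumerate}
\item[(I)] $g(\lambda,\mu,\nu)$ with $\ell(\nu)\leqslant l$, and $\lambda,\mu$ arbitrary;
\item[(II)] $a(\lambda,\mu,\nu)$ with $|\mu|\leqslant k$, and $\lambda,\nu$ arbitrary;
\item[(III)] $a((2),\mu,\nu)$ with $\ell(\mu)\leqslant l$, and $|\mu|,\nu$ arbitrary.
\end{enumerate}
For each of them we obtain a sum of nonnegative terms and a short certificate. We also show that the certificate can be found efficiently. Our results are summarized below.

\subsection{Determinantal formulas}
We identify a partition with its set of cells $(i,j)$. Let $H_\lambda$ be the product of the hook lengths of $\lambda$. For an $l\times l$ matrix $z$ and $\ell(\nu)\leqslant l$, set
\[
	\Delta_\nu(z)=\prod_{j=1}^{\nu_1}\det(z_{rs})_{1\leqslant r,s\leqslant \nu'_j},
\]
and let $\Delta_\nu(\partial_z)$ be the differential operator obtained by substituting $\partial/\partial z_{rs}$ for $z_{rs}$. The \defn{rank} of a polynomial $K(x,y)$ is the least $d$ such that $K=\sum_{t=1}^d p_t(x)q_t(y)$. Its \defn{norm} is defined by $\|\sum c_\alpha u^\alpha\|^2=\sum \alpha!\,c_\alpha^2$, where $u$ is the list of all variables.

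\begin{theorem}[Theorem~\ref{theorem.kronecker}]
Let $\lambda,\mu,\nu$ be any partitions of $n$, and let
\[
	K(x,y)=\Delta_\nu(\partial_z)\,\det\Big(\sum_{r,s}x_{ii'r}\,z_{rs}\,y_{jj's}\Big)_{(i,j)\in\lambda,\ (i',j')\in\mu}.
\]
Then
\[
	g(\lambda,\mu,\nu)=\rank\, K=\frac{\|K\|^2}{H_\lambda H_\mu H_\nu^2}.
\]
\end{theorem}

\begin{theorem}[Theorem~\ref{theorem.plethysm}]
Let $\lambda\vdash m$, $\mu\vdash k$ and $\nu\vdash km$ be any partitions, and let
\[
	K(x,y)=\sum_{\sigma\in S_k}\chi^\mu(\sigma)\,\det\Big(x^{(\sigma(r))}_{ii'}\,y^{(r)}_{jj'}\Big)_{(r,(i,j))\in[k]\times\lambda,\ (i',j')\in\nu}.
\]
Then
\[
	a(\lambda,\mu,\nu)=\frac{H_\mu}{k!}\,\rank\,K=\frac{\|K\|^2}{k!\,H_\lambda^k H_\mu H_\nu}.
\]
\end{theorem}

Theorem~\ref{theorem.pfaffian} is a third formula, for $s_\mu[s_2]$, in which a Pfaffian replaces the determinant.

Determinants of this kind are familiar from invariant theory. Semi-invariants of quivers are spanned by determinants~\cite{DW,SV,DZ}, and Pfaffians play the same role in the presence of bilinear forms~\cite{LZ}. The duality between the variables $x$ and $y$ is a form of the reciprocity of Derksen and Weyman~\cite{DW}; see also~\cite{Belkale,DSW}. Fei~\cite{Fei} used semi-invariants of flagged Kronecker quivers to obtain a signed formula for $g$. That isotypic components for a general linear group of small rank can be extracted efficiently was exploited in~\cite{meta}. Our contribution is to identify the ranks and exact norms of the polynomials $K$, and to derive the consequences below. The proofs of the formulas use only the representation theory of the symmetric group.

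\subsection{Positivity}
In the three families, the polynomial $K$ can be evaluated quickly, although it may have exponentially many terms. This leads to our main result. Partitions are always given in unary, and $n=|\nu|$.

\begin{theorem}[Summary of \S\ref{section.properties}]
\label{theorem.main}
Fix $l$ and $k$, and let $c$ be a coefficient in one of the families \textup{(I)}, \textup{(II)} or \textup{(III)}.
\begin{enumerate}
\item Whether $c>0$ can be decided in randomized polynomial time, with no false positives. In particular, positivity is in $\NP$.
\item The exact value of $c$ can be computed by a randomized algorithm in time polynomial in $n$ and $c$.
\item There is a positive integer $N$, computable in polynomial time, such that $Nc$ is an explicit sum of nonnegative integers, each computable in polynomial time. The function $Nc$ is in $\SP$.
\end{enumerate}
\end{theorem}

Part (1) is an analogue of the fact that positivity of Littlewood--Richardson coefficients is decidable in polynomial time, which follows from saturation~\cite{KT}. Saturation already fails in family (I) with $l=2$. We use random evaluation of a determinant instead, as Pak and Robichaux~\cite{PR} did for Schubert structure constants. Those constants also have a recent nonnegative formula~\cite{Schubert}. Polynomial time algorithms for $g$ were known when \emph{all three} partitions have bounded length~\cite{CDW,PP}. To our knowledge, no polynomial time positivity test was known for the whole of family (I) even for $l=2$, and membership in $\NP$ was open for $l=3$.

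The restrictions in part (1) cannot simply be dropped. Ikenmeyer, Mulmuley and Walter~\cite{IMW} proved that deciding $g(\lambda,\mu,\nu)>0$ is $\NP$-hard. Theorem~\ref{theorem.main} shows that, unless $\NP=\RP$, this hardness requires each of the three partitions to have unboundedly many rows and unboundedly many columns (Corollary~\ref{corollary.hardness}). Fischer and Ikenmeyer~\cite{FI} proved that deciding $a((3),(k),\nu)>0$ is $\NP$-hard when $k$ is part of the input. So unless $\NP=\RP$, one can neither replace $|\mu|$ by $\ell(\mu)$ in (II) nor replace $(2)$ by $(3)$ in (III).

We also point out what is not proved. We do not construct a crystal, and we do not remove the factor $N$ in part (3). Our positive formula is therefore a weighted count with rational weights, and it does not settle Stanley's problems for these families.

\subsection{Outline}
Section~\ref{section.background} collects the facts we need about Specht modules and the Fischer product. The three formulas are proved in Section~\ref{section.kernels}. In Section~\ref{section.properties} we deduce Theorem~\ref{theorem.main} and extend its first two parts to arbitrary diagrams. Section~\ref{section.two row} illustrates the results when $\nu$ has two rows.

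\section{Background: Specht modules, plethysm, and the Fischer product}
\label{section.background}

All vector spaces are real and carry an inner product, and all group actions are orthogonal. We refer to~\cite{Sagan} and~\cite[Chapter I]{Macdonald} for the material in \S\ref{section.specht} and \S\ref{section.coefficients}.

\subsection{Specht modules}
\label{section.specht}
For $\lambda\vdash n$, the \defn{Specht module} $S^\lambda$ is absolutely irreducible. It has character $\chi^\lambda$ and dimension $f^\lambda=n!/H_\lambda$. Let $E$ be a space of sufficiently large dimension with orthonormal basis $e_1,e_2,\ldots$, and let $S_n$ act on $E^{\otimes n}$ by permuting positions. The basis tensors in which each $e_i$ occurs $\lambda_i$ times span the \defn{permutation module} $M^\lambda$.

By Young's rule, $M^\lambda$ contains $S^\lambda$ once, and its other constituents $S^\kappa$ have $\kappa$ dominating $\lambda$. Since $S^{\kappa'}\cong S^\kappa\otimes\sgn$ and conjugation reverses dominance order, we have the following.

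\begin{proposition}
\label{proposition.common}
The only common constituent of $M^\lambda$ and $M^{\lambda'}\otimes\sgn$ is $S^\lambda$, and it occurs once in each.
\end{proposition}

\subsection{Kronecker and plethysm coefficients}
\label{section.coefficients}
Write $U^G$ for the invariants of a $G$-module $U$. For $\lambda,\mu,\nu\vdash n$,
\begin{equation}
\label{equation.g}
	g(\lambda,\mu,\nu)=\dim\,(S^\lambda\otimes S^\mu\otimes S^\nu)^{S_n}.
\end{equation}
Hence $g$ is symmetric in its arguments, and it is unchanged if two of them are conjugated.

Now let $\lambda\vdash m$, $\mu\vdash k$ and $\nu\vdash km$. Divide $[km]=\{1,\ldots,km\}$ into $k$ consecutive blocks of size $m$. The permutations that map blocks to blocks form the wreath product $S_m\wr S_k=S_m^k\rtimes S_k$. This group acts on $(S^\lambda)^{\otimes k}$, with $S_k$ permuting the factors. It acts on $S^\mu$ through $S_k$, and on $S^\nu$ by restriction. By~\cite[Chapter I, Appendix A]{Macdonald} and Frobenius reciprocity,
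\begin{equation}
\label{equation.a}
	a(\lambda,\mu,\nu)=\dim\,\big((S^\lambda)^{\otimes k}\otimes S^\mu\otimes S^\nu\big)^{S_m\wr S_k}.
\end{equation}

\subsection{The Fischer product}
The norm in the introduction comes from the \defn{Fischer product}, for which distinct monomials are orthogonal and $\langle u^\alpha,u^\alpha\rangle=\alpha!=\prod_i\alpha_i!$. It satisfies
\[
	\langle p(x)q(y),\tilde p(x)\tilde q(y)\rangle=\langle p,\tilde p\rangle\langle q,\tilde q\rangle.
\]

Let $x$ be a variable vector in a space $V$, with coordinates taken in an orthonormal basis. A tensor $\xi\in V^{\otimes n}$ defines the polynomial $\widehat\xi(x)=\langle\xi,x^{\otimes n}\rangle$. Checking on basis tensors gives
\begin{equation}
\label{equation.fischer}
	\langle\widehat\xi,\widehat\eta\rangle=\sum_{\pi\in S_n}\langle\pi\xi,\eta\rangle
	\qquad\text{and}\qquad
	\widehat\xi(\partial_x)\,x^{\otimes n}=\sum_{\pi\in S_n}\pi\xi .
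\end{equation}
In particular, $\|\widehat\xi\,\|^2=n!\,\|\xi\|^2$ when $\xi$ is $S_n$-invariant. In the same way, for $k$ variable vectors $x^{(1)},\ldots,x^{(k)}$ and an $S_m^k$-invariant tensor $\xi\in V^{\otimes km}$,
\begin{equation}
\label{equation.fischer blocks}
	\big\|\big\langle\xi,(x^{(1)})^{\otimes m}\otimes\cdots\otimes(x^{(k)})^{\otimes m}\big\rangle\big\|^2=(m!)^k\|\xi\|^2 .
\end{equation}

\subsection{Complexity classes}
A decision problem is in $\RP$ if some randomized polynomial time algorithm rejects every negative instance and accepts every positive instance with probability at least $1/2$. An accepting random string is a certificate, so $\RP\subseteq\NP$. A function is in $\SP$ if it counts the strings of polynomial length that pass a polynomial time test.

\section{Kernels}
\label{section.kernels}

We call the polynomials $K$ \defn{kernels}. They share the following property, which determines rank and norm at once.

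\begin{definition}
A real polynomial $K(x,y)$ is \defn{flat of rank $d$ and height $h>0$} if
\[
	K=\sqrt h\,\sum_{t=1}^d p_t(x)q_t(y),
\]
where $p_1,\ldots,p_d$ and $q_1,\ldots,q_d$ are orthonormal families for the Fischer product. In this case $\rank\,K=d$ and $\|K\|^2=hd$.
\end{definition}

\begin{lemma}
\label{lemma.flat}
Let $U$ be a module for a finite group $G$. Let $\varphi\colon U\to\RR[x]$ and $\psi\colon U\to\RR[y]$ be linear maps that are constant on $G$-orbits. Suppose that for some $b>0$,
\[
	\|\varphi(w)\|^2=\|\psi(w)\|^2=b\,\|w\|^2\qquad\text{for all }w\in U^G.
\]
Then the sum $\sum_w\varphi(w)\psi(w)$ over an orthonormal basis of $U$ equals the same sum over any orthonormal basis of $U^G$. It is flat of rank $\dim U^G$ and height $b^2$.
\end{lemma}

\begin{proof}
The tensor $\sum_w w\otimes w$ does not depend on the orthonormal basis, so we may choose a basis that extends a given one of $U^G$. Both maps factor through averaging over $G$, which is the orthogonal projection onto $U^G$. Hence they vanish on the remaining basis vectors. On $U^G$, the maps $\varphi/\sqrt b$ and $\psi/\sqrt b$ are isometries.
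\end{proof}

\subsection{Two tensors attached to a partition}
List the cells of $\lambda\vdash n$ as $(i_1,j_1),\ldots,(i_n,j_n)$, in the order used to index rows or columns of matrices. Set $e_{\mathbf i}=e_{i_1}\otimes\cdots\otimes e_{i_n}$ and $e_{\mathbf j}=e_{j_1}\otimes\cdots\otimes e_{j_n}$, and define
\begin{equation}
\label{equation.omega}
	\omega_\lambda=\sum_{\pi\in S_n}\sgn(\pi)\;\pi e_{\mathbf i}\otimes\pi e_{\mathbf j}\ \in E^{\otimes n}\otimes E^{\otimes n}.
\end{equation}
We call the two factors $E^{\otimes n}$ the \defn{first} and \defn{second leg}. A linear map $\iota'$ between $S_n$-modules is \defn{twisted} if $\iota'(\pi v)=\sgn(\pi)\,\pi\,\iota'(v)$ for all $\pi\in S_n$.

\begin{lemma}
\label{lemma.omega}
There are isometric embeddings $\iota_\lambda,\iota'_\lambda\colon S^\lambda\to E^{\otimes n}$, with $\iota_\lambda$ equivariant and $\iota'_\lambda$ twisted, such that
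\[
	\omega_\lambda=\sqrt{H_\lambda}\,\sum_v\iota_\lambda(v)\otimes\iota'_\lambda(v).
\]
Here $v$ runs over an orthonormal basis of $S^\lambda$.
\end{lemma}

\begin{proof}
By Proposition~\ref{proposition.common} and Schur's lemma, there is an equivariant isometric embedding $\iota_\lambda$ into $M^\lambda$ and a twisted one $\iota'_\lambda$ into $M^{\lambda'}$. By the same proposition, the vectors of $M^\lambda\otimes M^{\lambda'}$ that transform by $\sgn$ form a line. Both $\omega_\lambda$ and $\sum_v\iota_\lambda(v)\otimes\iota'_\lambda(v)$ lie on this line. The second has squared norm $f^\lambda$. The first has squared norm $n!=H_\lambda f^\lambda$, because the cells are distinct and so the terms of~\eqref{equation.omega} are orthonormal. The identity follows after replacing $\iota'_\lambda$ by $-\iota'_\lambda$ if necessary.
\end{proof}

Next let $Z=\RR^l$. We regard an $l\times l$ matrix $z$ as the element $\sum z_{rs}\,e_r\otimes e_s$ of $Z\otimes Z$. Then $z^{\otimes n}\in Z^{\otimes n}\otimes Z^{\otimes n}$ also has two legs.

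\begin{lemma}
\label{lemma.Delta}
Let $\nu\vdash n$ with $\ell(\nu)\leqslant l$. There is an equivariant isometric embedding $\tau_\nu\colon S^\nu\to Z^{\otimes n}$ such that
\[
	\Delta_\nu(\partial_z)\,z^{\otimes n}=H_\nu\sum_v\tau_\nu(v)\otimes\tau_\nu(v).
\]
Here $v$ runs over an orthonormal basis of $S^\nu$.
\end{lemma}

\begin{proof}
For $p\leqslant l$, let $u_p=(p!)^{-1/2}\sum_{\rho\in S_p}\sgn(\rho)\,e_{\rho(1)}\otimes\cdots\otimes e_{\rho(p)}$. This is a unit vector, and $\langle u_p\otimes u_p,z^{\otimes p}\rangle=\det(z_{rs})_{r,s\leqslant p}$. Hence the unit vector $u=u_{\nu'_1}\otimes u_{\nu'_2}\otimes\cdots$ satisfies $\Delta_\nu(z)=\langle u\otimes u,z^{\otimes n}\rangle$. By~\eqref{equation.fischer},
\[
	\Delta_\nu(\partial_z)\,z^{\otimes n}=\sum_{\pi\in S_n}\pi u\otimes\pi u .
\]
The vector $u$ lies in $M^\nu$ and transforms by $\sgn$ under $S_{\nu'_1}\times S_{\nu'_2}\times\cdots$. So the module it generates is both a submodule of $M^\nu$ and a quotient of $M^{\nu'}\otimes\sgn$. By Proposition~\ref{proposition.common} it is a copy of $S^\nu$, and this defines $\tau_\nu$. Viewed as an operator on this copy, $\sum_\pi\pi u\otimes\pi u$ commutes with $S_n$ and has trace $n!$. It is therefore the scalar $n!/f^\nu=H_\nu$.
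\end{proof}

\subsection{The Kronecker kernel}
Let $\lambda,\mu,\nu\vdash n$ and $l=\ell(\nu)$. Take variable tensors $x=(x_{ii'r})$ and $y=(y_{jj's})$ in $E\otimes E\otimes Z$.

\begin{definition}
The \defn{Kronecker kernel} is $K=\Delta_\nu(\partial_z)D$, where
\[
	D(x,y,z)=\det\Big(\sum_{r,s=1}^l x_{ii'r}\,z_{rs}\,y_{jj's}\Big)_{(i,j)\in\lambda,\ (i',j')\in\mu}.
\]
Since $D$ and $\Delta_\nu$ are both homogeneous of degree $n$ in $z$, the kernel depends only on $x$ and $y$.
\end{definition}

\begin{theorem}
\label{theorem.kronecker}
The Kronecker kernel is flat of rank $g(\lambda,\mu,\nu)$ and height $H_\lambda H_\mu H_\nu^2$.
\end{theorem}

\begin{example}
Let $\lambda=(2)$ and $\mu=\nu=(1,1)$. Then $D=\det(x_{1i'r})\det(z)\det(y_{j1s})$ is a product of three $2\times2$ determinants. Since $\det(\partial_z)\det(z)=2$, we get $K=2\det(x_{1i'r})\det(y_{j1s})$. This has rank $1$ and squared norm $16=2\cdot2\cdot2^2$.
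\end{example}

\begin{proof}[Proof of Theorem~\ref{theorem.kronecker}]
Every $n\times n$ matrix $A$ satisfies $n!\det A=\sum_{\pi,\pi'}\sgn(\pi)\sgn(\pi')\prod_tA_{\pi(t)\pi'(t)}$. Comparing with~\eqref{equation.omega} gives
\[
	D=\frac1{n!}\,\big\langle\omega_\lambda\otimes\omega_\mu\otimes z^{\otimes n},\ x^{\otimes n}\otimes y^{\otimes n}\big\rangle,
\]
where the three first legs are paired with $x^{\otimes n}$ and the three second legs with $y^{\otimes n}$.

Let $U=S^\lambda\otimes S^\mu\otimes S^\nu$, and consider the isometric embeddings
\[
	\iota=\iota_\lambda\otimes\iota_\mu\otimes\tau_\nu
	\qquad\text{and}\qquad
	\iota'=\iota'_\lambda\otimes\iota'_\mu\otimes\tau_\nu
\]
of $U$ into $(E\otimes E\otimes Z)^{\otimes n}$. Both are $S_n$-equivariant, since the two signs in $\iota'$ cancel. Put $\varphi(w)=\langle\iota w,x^{\otimes n}\rangle$ and $\psi(w)=\langle\iota'w,y^{\otimes n}\rangle$. By Lemmas~\ref{lemma.omega} and~\ref{lemma.Delta},
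\[
	K=\frac{\sqrt{H_\lambda H_\mu}\,H_\nu}{n!}\sum_w\varphi(w)\psi(w),
\]
where $w$ runs over an orthonormal basis of $U$. The maps $\varphi$ and $\psi$ are constant on $S_n$-orbits. By~\eqref{equation.fischer}, Lemma~\ref{lemma.flat} applies with $b=n!$. Finally, $\dim U^{S_n}=g(\lambda,\mu,\nu)$ by~\eqref{equation.g}.
\end{proof}

\subsection{The plethysm kernel}
Let $\lambda\vdash m$, $\mu\vdash k$ and $\nu\vdash n=km$. Take variable matrices $x^{(1)},\ldots,x^{(k)}$ and $y^{(1)},\ldots,y^{(k)}$ in $E\otimes E$. Order $[k]\times\lambda$ so that the $k$ copies of $\lambda$ form consecutive blocks.

\begin{definition}
The \defn{plethysm kernel} is $K=\sum_{\sigma\in S_k}\chi^\mu(\sigma)D_\sigma$, where
\[
	D_\sigma(x,y)=\det\Big(x^{(\sigma(r))}_{ii'}\,y^{(r)}_{jj'}\Big)_{(r,(i,j))\in[k]\times\lambda,\ (i',j')\in\nu}.
\]
\end{definition}

\begin{theorem}
\label{theorem.plethysm}
The plethysm kernel is flat of rank $f^\mu\,a(\lambda,\mu,\nu)$ and height $H_\lambda^kH_\mu^2H_\nu$.
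\end{theorem}

\begin{example}
Let $\lambda=(2)$, $k=2$ and $\nu=(3,1)$. Write $[jj']_r=y^{(r)}_{1j}y^{(r)}_{2j'}-y^{(r)}_{1j'}y^{(r)}_{2j}$. The $4\times4$ determinant factors as
\[
	D_{\mathrm{id}}=x^{(1)}_{11}x^{(2)}_{11}\big(x^{(1)}_{11}x^{(2)}_{12}-x^{(1)}_{12}x^{(2)}_{11}\big)\cdot\big([13]_1[12]_2-[12]_1[13]_2\big).
\]
It has squared norm $4\cdot8$, and it changes sign when $x^{(1)}$ and $x^{(2)}$ are exchanged. So $K=0$ for $\mu=(2)$. For $\mu=(1,1)$, the kernel $K=2D_{\mathrm{id}}$ has rank $1$ and squared norm $128=2^2\cdot2^2\cdot8$. This agrees with $s_2[s_2]=s_4+s_{22}$ and $s_{11}[s_2]=s_{31}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{theorem.plethysm}]
Let $G=S_m^k$ and $\mathbf x=(x^{(1)})^{\otimes m}\otimes\cdots\otimes(x^{(k)})^{\otimes m}$, and define $\mathbf y$ in the same way. Averaging the expansion of the determinant over the row permutations in $G$ gives
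\[
	D_{\mathrm{id}}=\frac1{(m!)^k}\,\big\langle\omega_\lambda^{\otimes k}\otimes\omega_\nu,\ \mathbf x\otimes\mathbf y\big\rangle,
\]
where first legs are paired with $\mathbf x$ and second legs with $\mathbf y$.

Let $U=(S^\lambda)^{\otimes k}\otimes S^\nu$, and embed it into $(E\otimes E)^{\otimes n}$ by
\[
	\iota=\iota_\lambda^{\otimes k}\otimes\iota_\nu
	\qquad\text{and}\qquad
	\iota'=(\iota'_\lambda)^{\otimes k}\otimes\iota'_\nu .
\]
Both maps are isometric and $G$-equivariant. Put $\varphi(w)=\langle\iota w,\mathbf x\rangle$ and $\psi(w)=\langle\iota'w,\mathbf y\rangle$. By~\eqref{equation.fischer blocks}, Lemma~\ref{lemma.flat} applies with $b=(m!)^k$. Together with Lemma~\ref{lemma.omega}, it gives
\begin{equation}
\label{equation.Did}
	D_{\mathrm{id}}=\frac{\sqrt{H_\lambda^kH_\nu}}{b}\sum_w\varphi(w)\psi(w),
\end{equation}
where $w$ runs over any orthonormal basis of $U^G$.

The embedding $\iota$ is equivariant for the whole wreath product. Hence for $\sigma\in S_k$ we have $\varphi(\sigma w)=\langle\iota w,\sigma^{-1}\mathbf x\rangle$, which is $\varphi(w)$ with each $x^{(r)}$ replaced by $x^{(\sigma(r))}$. So $D_\sigma$ is given by~\eqref{equation.Did} with $\varphi(\sigma w)$ in place of $\varphi(w)$.

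The group $S_k$ preserves $U^G$. The element $\sum_\sigma\chi^\mu(\sigma)\sigma$ acts on $U^G$ as $H_\mu$ times the orthogonal projection onto the $S^\mu$-isotypic component $U_\mu$. Choosing a basis of $U^G$ that extends an orthonormal basis of $U_\mu$, we obtain
\[
	K=H_\mu\sqrt{H_\lambda^kH_\nu}\,\sum_w\frac{\varphi(w)}{\sqrt b}\cdot\frac{\psi(w)}{\sqrt b},
\]
where $w$ now runs over the basis of $U_\mu$. Thus $K$ is flat of rank $\dim U_\mu$ and has the stated height. By~\eqref{equation.a}, the multiplicity of $S^\mu$ in $U^G$ is $\dim(U\otimes S^\mu)^{S_m\wr S_k}=a(\lambda,\mu,\nu)$.
\end{proof}

\subsection{The Pfaffian kernel}
When $\lambda=(2)$, the sum over $S_k$ can be replaced by a differential operator. Let $\mu\vdash k$, $\nu\vdash n=2k$ and $l=\ell(\mu)$. For variable tensors $x,y\in E\otimes E\otimes Z$, set
\[
	X_{ii'r}=x_{ii'r}+x_{i'ir}\qquad\text{and}\qquad Y_{jj's}=y_{jj's}-y_{j'js}.
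\]

\begin{definition}
The \defn{Pfaffian kernel} is $K=\Delta_\mu(\partial_z)P$, where
\[
	P(x,y,z)=\Pf\Big(\sum_{r,s=1}^l X_{ii'r}\,z_{rs}\,Y_{jj's}\Big)_{(i,j),(i',j')\in\nu}.
\]
\end{definition}

\begin{theorem}
\label{theorem.pfaffian}
The Pfaffian kernel is flat of rank $a((2),\mu,\nu)$ and height $4^kH_\mu^2H_\nu$.
\end{theorem}

\begin{proof}
A skew-symmetric $2k\times2k$ matrix $A$ satisfies $2^kk!\Pf A=\sum_{\pi\in S_{2k}}\sgn(\pi)\prod_tA_{\pi(2t-1)\pi(2t)}$. Identify $E^{\otimes2k}\otimes Z^{\otimes k}$ with $(E\otimes E\otimes Z)^{\otimes k}$. Then
\[
	P=\frac1{2^kk!}\,\big\langle\omega_\nu\otimes z^{\otimes k},\ X^{\otimes k}\otimes Y^{\otimes k}\big\rangle .
\]
Let $G=S_2\wr S_k$ and $U=S^\nu\otimes S^\mu$. Put $\iota=\iota_\nu\otimes\tau_\mu$ and $\iota'=\iota'_\nu\otimes\tau_\mu$, and let $\varphi(w)=\langle\iota w,X^{\otimes k}\rangle$ and $\psi(w)=\langle\iota'w,Y^{\otimes k}\rangle$. By Lemmas~\ref{lemma.omega} and~\ref{lemma.Delta},
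\[
	K=\frac{\sqrt{H_\nu}\,H_\mu}{2^kk!}\sum_w\varphi(w)\psi(w).
\]

The sign character of $S_{2k}$ is $-1$ on a transposition inside a block and $+1$ on a permutation of the blocks. So $G$ fixes $X^{\otimes k}$ and acts on $Y^{\otimes k}$ by $\sgn$. Since $\iota$ is equivariant and $\iota'$ is twisted by the same character, $\varphi$ and $\psi$ are constant on $G$-orbits.

For $w\in U^G$, the tensor $\iota w$ is symmetric and the tensor $\iota'w$ is skew-symmetric in each pair $E\otimes E$. Hence $\varphi(w)=2^k\langle\iota w,x^{\otimes k}\rangle$ and $\psi(w)=2^k\langle\iota'w,y^{\otimes k}\rangle$. Both tensors are $S_k$-invariant, so by~\eqref{equation.fischer}, Lemma~\ref{lemma.flat} applies with $b=4^kk!$. This gives the stated height, and $\dim U^G=a((2),\mu,\nu)$ by~\eqref{equation.a}.
\end{proof}

Since $a((1,1),\mu,\nu)=a((2),\mu,\nu')$, Theorem~\ref{theorem.pfaffian} also covers $s_\mu[s_{11}]$.

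\section{Properties of the kernels}
\label{section.properties}

We now prove Theorem~\ref{theorem.main}, keeping track of the dependence on $l$ and $k$. Throughout this section $n=|\nu|\geqslant1$, and we use the following notation.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
\text{family}&\text{coefficient }c&\text{kernel }K&\text{height }h&\epsilon&\text{cost }L\\\hline
\text{(I)}&g(\lambda,\mu,\nu)&\text{Kronecker}&H_\lambda H_\mu H_\nu^2&1&(n+1)^{l^2},\quad l=\ell(\nu)\\
\text{(II)}&a(\lambda,\mu,\nu)&\text{plethysm}&H_\lambda^kH_\mu^2H_\nu&f^\mu&k!\,(n+1),\quad k=|\mu|\\
\text{(III)}&a((2),\mu,\nu)&\text{Pfaffian}&4^{|\mu|}H_\mu^2H_\nu&1&(n+1)^{l^2},\quad l=\ell(\mu)
\end{array}
\]
For fixed $l$ and $k$, the cost $L$ is polynomial in $n$. In each case $K$ has integer coefficients and involves $v\leqslant2n^3$ variables. It is homogeneous of some degree $e\leqslant2n$, and its degree in each variable is at most $n$. By Section~\ref{section.kernels},
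\begin{equation}
\label{equation.summary}
	\rank\,K=\epsilon c\qquad\text{and}\qquad\|K\|^2=h\,\epsilon c .
\end{equation}

\subsection{Evaluation}

\begin{proposition}
\label{proposition.evaluate}
At a point whose coordinates are Gaussian integers of at most $B$ bits, $K$ can be evaluated exactly in time polynomial in $L$ and $B$.
\end{proposition}

\begin{proof}
Determinants and Pfaffians over the Gaussian integers can be computed in polynomial time. In family (II) there are $k!$ determinants. Each value $\chi^\mu(\sigma)$ is found by the Murnaghan--Nakayama recursion on the at most $2^{k+1}$ partitions contained in $\mu$.

For family (I), let $F(z)$ be homogeneous of degree $n$, and let $\beta$ be an $l\times l$ matrix of nonnegative integers with sum $|\beta|=n$. The finite difference of multi-order $\beta$ agrees with $\partial_z^\beta$ up to derivatives of order greater than $n$. Hence
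\[
	\partial_z^\beta F=\sum_{0\leqslant\gamma\leqslant\beta}(-1)^{n-|\gamma|}\prod_{r,s}\binom{\beta_{rs}}{\gamma_{rs}}\,F(\gamma).
\]
There are at most $L$ matrices $\beta$ and at most $L$ matrices $\gamma$. The expansion $\Delta_\nu=\sum_\beta d_\beta z^\beta$ is obtained by multiplying at most $n$ minors. Every partial product has at most $L$ terms, with coefficients of absolute value at most $n!$. Taking $F=D(x,y,\cdot)$, we have written $K(x,y)$ as an explicit integer combination of at most $L$ determinants $D(x,y,\gamma)$. Family (III) is the same, with $P$, $\mu$ and $n/2$ in place of $D$, $\nu$ and $n$.
\end{proof}

\subsection{Vanishing and small coefficients}

\begin{theorem}
\label{theorem.algorithm}
Let $r\geqslant1$ and $R=\epsilon r$. Choose points $x_1,\ldots,x_R$ and $y_1,\ldots,y_R$ whose coordinates are independent and uniform in $\{1,\ldots,4nR\}$, and let
\[
	\delta=\det\big(K(x_s,y_t)\big)_{1\leqslant s,t\leqslant R}.
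\]
\begin{enumerate}
\item If $c<r$, then $\delta=0$. If $c\geqslant r$, then $\delta\neq0$ with probability at least $1/2$.
\item The number $\delta$ can be computed in time polynomial in $L$ and $r$.
\item The coefficient $c$ can be computed, with probability at least $3/4$, in time polynomial in $L$ and $c+1$.
\end{enumerate}
In particular, positivity is in $\RP$ for each of the families \textup{(I)}, \textup{(II)} and \textup{(III)}.
\end{theorem}

\begin{proof}
Let $d=\epsilon c$, and write $K=\sqrt h\sum_{i=1}^dp_iq_i$ with orthonormal families $p_i$ and $q_i$. Every matrix of values $(K(x_s,y_t))$ has rank at most $d$, so $\delta=0$ when $c<r$.

Suppose $c\geqslant r$. Since the $p_i$ are linearly independent, there are $d$ points $x_s$ for which the matrix $(p_i(x_s))$ is invertible. The same holds for the $q_i$. The resulting $d\times d$ matrix of values of $K$ is invertible, so it has a nonzero $R\times R$ minor. Thus $\delta$ is a nonzero polynomial of degree at most $2nR$ in the coordinates of the points. By the Schwartz--Zippel lemma~\cite{Schwartz}, a nonzero polynomial of degree at most $M$ vanishes with probability at most $M/|S|$ when its variables are independent and uniform in a finite set $S$. This proves (1).

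Part (2) follows from Proposition~\ref{proposition.evaluate}, since $\epsilon\leqslant L$.

For (3), take $r=1,2,\ldots$ in turn and run the test $r+2$ times. At the first $r$ for which all runs give $\delta=0$, output $r-1$. The procedure stops at $r=c+1$ at the latest. It stops earlier with probability at most $\sum_{r\geqslant1}2^{-r-2}=1/4$.
\end{proof}

\begin{remark}
By~\eqref{equation.summary}, a single integer point with $K(x,y)\neq0$ already certifies that $c>0$. Such a point plays the role that a highest weight element would play in a crystal.
\end{remark}

Combining Theorem~\ref{theorem.algorithm} with the symmetries of $g$ in \S\ref{section.coefficients} gives the following.

\begin{corollary}
\label{corollary.hardness}
Fix $l$. Deciding $g(\lambda,\mu,\nu)>0$ is in $\RP$ on the triples in which at least one partition has at most $l$ rows or at most $l$ columns. This restricted problem is not $\NP$-hard unless $\NP=\RP$.
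\end{corollary}

\subsection{A positive formula}
By definition, $\|K\|^2$ is a weighted sum of squares of the coefficients of $K$, but we have no efficient way to compute those coefficients. We replace them by values of $K$, using a rational version of Gauss quadrature. Let $\gamma$ denote the standard Gaussian measure on $\RR$.

\begin{lemma}
\label{lemma.quadrature}
Given $d\geqslant1$, one can compute in time $d^{O(1)}$ integers $t_0,\ldots,t_d$ and positive integers $T,W,w_0,\ldots,w_d$ such that
\[
	\int F\,d\gamma=\frac1W\sum_{i=0}^dw_i\,F(t_i/T)\qquad\text{for all polynomials $F$ of degree at most $d$.}
\]
\end{lemma}

\begin{proof}
For $u=(u_0,\ldots,u_d)\in\RR^{d+1}$, put
\[
	P_i(u)=\int\prod_{j\neq i}(s-u_j)\,d\gamma(s)\qquad\text{and}\qquad Q_i(u)=\prod_{j\neq i}(u_i-u_j).
\]
These are polynomials with integer coefficients. If the $u_j$ are distinct, Lagrange interpolation gives $\int F\,d\gamma=\sum_iF(u_i)P_i(u)/Q_i(u)$ whenever $\deg F\leqslant d$. So it suffices to find a rational point $u$ of polynomial bit size at which all $P_i/Q_i$ are positive.

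Let $\theta_0,\ldots,\theta_d$ be the zeros of the monic Hermite polynomial $\He_{d+1}$, which has integer coefficients of polynomial bit size. These zeros are real and distinct, with $|\theta_i|\leqslant2\sqrt{d+1}$. By the Gauss--Hermite formula~\cite[Chapter XV]{Szego},
\[
	\frac{P_i(\theta)}{Q_i(\theta)}=\frac{d!}{(d+1)\,\He_d(\theta_i)^2}\geqslant2^{-d^{O(1)}}.
\]
Up to sign, $\prod_iQ_i(\theta)$ is the discriminant of $\He_{d+1}$, which is a nonzero integer. Each factor has absolute value at most $2^{d^{O(1)}}$. Hence every $|Q_i(\theta)|$, and therefore every $|P_i(\theta)|$, is at least $2^{-d^{O(1)}}$.

The gradients of $P_i$ and $Q_i$ are bounded by $2^{d^{O(1)}}$ within distance $1$ of $\theta$. So none of these polynomials vanishes or changes sign when $\theta$ is rounded to $d^{O(1)}$ binary digits. The rounded point $u$ is found in polynomial time by bisection with Sturm sequences. Clearing denominators in $u_i$ and in $P_i(u)/Q_i(u)$ gives the required integers.
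\end{proof}

Apply Lemma~\ref{lemma.quadrature} with $d=2n$. For two words $\alpha,\beta\in\{0,1,\ldots,2n\}^v$, define a weight and a point by
\[
	w(\alpha,\beta)=\prod_{j=1}^vw_{\alpha_j}w_{\beta_j}
	\qquad\text{and}\qquad
	t(\alpha,\beta)=\big(t_{\alpha_j}+\sqrt{-1}\,t_{\beta_j}\big)_{1\leqslant j\leqslant v}.
\]

\begin{theorem}
\label{theorem.positive}
Let $N=\epsilon h\,W^{2v}(2T^2)^e$. Then
\[
	N\cdot c=\sum_{\alpha,\beta\in\{0,1,\ldots,2n\}^v}w(\alpha,\beta)\,\big|K\big(t(\alpha,\beta)\big)\big|^2 .
\]
Every term is a nonnegative integer. Each term, and the integer $N$, can be computed in time polynomial in $L$. In particular, $Nc$ is in $\SP$ for each of the families \textup{(I)}, \textup{(II)} and \textup{(III)}.
\end{theorem}

\begin{proof}
Let $\xi\in\mathbb C^v$ be a random point whose $2v$ real coordinates are independent with law $\gamma$. Integration in polar coordinates gives $\mathbb E\,[\xi_j^p\,\overline{\xi_j}^{\,q}]=2^p\,p!$ if $p=q$, and $0$ otherwise. Since $K$ is homogeneous of degree $e$, it follows from~\eqref{equation.summary} that
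\[
	\mathbb E\,|K(\xi)|^2=2^e\|K\|^2=2^eh\,\epsilon c .
\]
The function $|K(\xi)|^2$ is a polynomial of degree at most $2n$ in each real coordinate. We may therefore apply Lemma~\ref{lemma.quadrature} to one coordinate after another. This gives
\[
	\mathbb E\,|K(\xi)|^2=W^{-2v}\,T^{-2e}\sum_{\alpha,\beta}w(\alpha,\beta)\,\big|K\big(t(\alpha,\beta)\big)\big|^2,
\]
which is the stated identity. Each value $K(t(\alpha,\beta))$ is a Gaussian integer, computable by Proposition~\ref{proposition.evaluate}. Finally, $Nc$ is the number of triples $(\alpha,\beta,j)$ with $1\leqslant j\leqslant w(\alpha,\beta)\,|K(t(\alpha,\beta))|^2$. For fixed $l$ and $k$, these triples have polynomial length and can be recognized in polynomial time.
\end{proof}

Theorems~\ref{theorem.algorithm} and~\ref{theorem.positive} together prove Theorem~\ref{theorem.main}.

\subsection{Arbitrary diagrams}
A \defn{diagram} $\mathcal D$ is any set of $m$ cells in $[m]\times[m]$. Define $e_{\mathbf i}$, $e_{\mathbf j}$ and $\omega_{\mathcal D}$ as in~\eqref{equation.omega}, and let $C\subseteq S_m$ be the stabilizer of $e_{\mathbf j}$. The Specht module $S^{\mathcal D}$ of James and Peel~\cite{JP} is the submodule of $E^{\otimes m}$ generated by $\sum_{\rho\in C}\sgn(\rho)\,\rho e_{\mathbf i}$. Write $s_{\mathcal D}$ for its Frobenius characteristic. Skew Schur functions and Stanley symmetric functions are of this form; see~\cite{JP,MS}. The Kronecker and plethysm kernels make sense for diagrams without any change.

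\begin{proposition}
Let $\mathcal D$ and $\mathcal E$ be diagrams.
\begin{enumerate}
\item The Kronecker kernel of $(\mathcal D,\mathcal E,\nu)$ has rank $\langle s_{\mathcal D}*s_{\mathcal E},s_\nu\rangle$.
\item The plethysm kernel of $(\mathcal D,\mu,\nu)$ has rank $f^\mu\langle s_\mu[s_{\mathcal D}],s_\nu\rangle$.
\end{enumerate}
Consequently, Theorem~\ref{theorem.algorithm} holds for these coefficients as well.
\end{proposition}

\begin{proof}
Contracting the second leg of $\omega_{\mathcal D}$ with $\pi e_{\mathbf j}$ gives $\pm\pi\sum_{\rho\in C}\sgn(\rho)\,\rho e_{\mathbf i}$, and contracting it with any other basis tensor gives zero. So these contractions span $S^{\mathcal D}$. For $u\in S^{\mathcal D}$, let $\iota'(u)$ be the contraction of the first leg with $u$. Then $\iota'$ is injective, and $\omega_{\mathcal D}=\sum_uu\otimes\iota'(u)$, where $u$ runs over an orthonormal basis of $S^{\mathcal D}$. Moreover, $\iota'$ is twisted, because $\omega_{\mathcal D}$ transforms by $\sgn$.

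Use this expansion in place of Lemma~\ref{lemma.omega} in the proofs of Theorems~\ref{theorem.kronecker} and~\ref{theorem.plethysm}. The map $\psi$ need no longer be a multiple of an isometry on the invariants. However, $\varphi$ and $\psi$ are still constant on orbits, and they are injective on the invariants by~\eqref{equation.fischer} and~\eqref{equation.fischer blocks}. This is all that is needed for the ranks and for the proof of Theorem~\ref{theorem.algorithm}.
\end{proof}

\section{The Kronecker kernel for two-row partitions}
\label{section.two row}

We close with a case in which the kernel can be written in classical terms. For $\nu=(\nu_1,\nu_2)$,
\[
	\Delta_\nu(\partial_z)=\partial_{z_{11}}^{\,\nu_1-\nu_2}\,\Omega^{\nu_2},
	\qquad\text{where}\quad
	\Omega=\partial_{z_{11}}\partial_{z_{22}}-\partial_{z_{12}}\partial_{z_{21}}
\]
is Cayley's operator. Write $[\alpha\tilde\alpha]=\det(\alpha,\tilde\alpha)$ for $\alpha,\tilde\alpha\in\mathbb C^2$. A direct computation gives
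\begin{equation}
\label{equation.cayley}
	\Omega\,\big((\alpha^{\mathsf T}z\beta)(\tilde\alpha^{\mathsf T}z\tilde\beta)\big)=[\alpha\tilde\alpha][\beta\tilde\beta].
\end{equation}
On a product of such linear forms, $\Omega$ acts by contracting a pair of factors in all possible ways.

Suppose that $\lambda=\mu=(m^p)$ is a rectangle. Let $X_r=(x_{ii'r})_{i,i'\leqslant p}$ and $Y_s=(y_{jj's})_{j,j'\leqslant m}$. Factor the two binary forms
\[
	F(u)=\det(u_1X_1+u_2X_2)=\prod_{i=1}^p\alpha_i^{\mathsf T}u
	\qquad\text{and}\qquad
	G(u)=\det(u_1Y_1+u_2Y_2)=\prod_{j=1}^m\beta_j^{\mathsf T}u .
\]
The matrix defining $D$ is $\sum_{r,s}z_{rs}\,X_r\otimes Y_s$. A generic pair of square complex matrices can be made simultaneously diagonal by left and right multiplication with matrices of determinant $1$. Hence $D$ is a resultant:
\[
	D=\prod_{i=1}^p\prod_{j=1}^m\alpha_i^{\mathsf T}z\,\beta_j .
\]

\begin{example}
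Let $\lambda=\mu=(2,2)$, so that $D$ has four linear factors, indexed by $(i,j)$. By~\eqref{equation.cayley}, only two pairs of factors have a nonzero contraction. These are $\{(1,1),(2,2)\}$ and $\{(1,2),(2,1)\}$, with values $[\alpha_1\alpha_2][\beta_1\beta_2]$ and $-[\alpha_1\alpha_2][\beta_1\beta_2]$.

For $\nu=(2,2)$ we obtain
\[
	K=\Omega^2D=-2\,[\alpha_1\alpha_2]^2\,[\beta_1\beta_2]^2=-2\operatorname{disc}(F)\operatorname{disc}(G),
\]
which has rank $1$. Each discriminant is Cayley's $2\times2\times2$ hyperdeterminant. It has four monomials of the form $a^2b^2$ with coefficient $1$, six squarefree monomials with coefficient $-2$, and two squarefree monomials with coefficient $4$. Its squared norm is therefore $16+24+32=72$. So $\|K\|^2=4\cdot72^2=12^4$, as Theorem~\ref{theorem.kronecker} predicts from $H_{(2,2)}=12$.

For $\nu=(3,1)$ we have $K=\partial_{z_{11}}^2\Omega D$. After either contraction, $\partial_{z_{11}}^2$ takes the same value on the two remaining factors. The two terms cancel, so $K=0$ and $g((2,2),(2,2),(3,1))=0$. Doubling all three partitions gives the positive coefficient $g((4,4),(4,4),(6,2))$. This vanishing is therefore invisible to the linear inequalities of the moment cone, but the kernel detects it.
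\end{example}

\end{document}
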